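\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EEx}{\hfill $\Diamond$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\mid}{\,|\,}
\allowdisplaybreaks

\begin{document}
\title{Universal Polar Codes with Near-Optimal Delay for Arbitrary Compound Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct polar-like codes that approach the compound capacity of an
arbitrary class of memoryless channels with a finite input alphabet.
For every $\alpha>0$, a gap $\delta$ to capacity is reached with delay
$\delta^{-2-\alpha}$, blocklength $\delta^{-3-\alpha}$, and
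$O(\log^2(1/\delta))$ operations per channel use. The exponent $2$ of the
delay cannot be lowered, even for a single known channel and at unlimited
complexity. If the output alphabet is finite, the decoder does not need to
know the channel either.
\end{abstract}

\section{History and Motivation}
Ar\i kan's polar codes \cite{Ari09} reach the capacity of a binary-input
memoryless output-symmetric (BMS) channel under successive cancellation (SC)
decoding. Much of the later work concerns the blocklength needed to come
within $\delta$ of capacity. This length is polynomial in $1/\delta$
\cite{GuX15,HAU14}, and on a channel of positive dispersion no code can do
with less than order $\delta^{-2}$. With large kernels \cite{KSU10}, length
$\delta^{-2-\alpha}$ suffices for every $\alpha>0$. This was shown for erasure
channels \cite{PfU19,FHMV21}, for BMS channels \cite{GRY22}, and for all
discrete memoryless channels \cite{WaD21}. Each of these codes is tailored to
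one channel.

Suppose now that one code has to serve every channel in a class $\cW$.
Write $I_P(W)$ for the mutual information of $W$ under the input distribution
$P$. The best possible rate is the compound capacity \cite{BBT59},
\begin{align*}
C(\cW)=\max_P\inf_{W\in\cW}I_P(W).
\end{align*}
Hassani, Korada and Urbanke \cite{HKU09} proved that polar codes under SC
decoding fall short of it. They asked whether the code or the decoder is to
blame, and whether larger kernels help. \c{S}a\c{s}o\u{g}lu \cite{Sas11} showed
that a polar code designed for the binary symmetric channel (BSC) is universal
under maximum-likelihood decoding.

Universality at low complexity was obtained for BMS channels by spatial
coupling \cite{KRU13} and by slow polarization \cite{SaW16}; the latter
extends to channels with memory \cite{ShT18}. No bound polynomial in $1/\delta$
is given in \cite{KRU13,SaW16}. The result closest to ours is the staircase of
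Hassani and Urbanke \cite{HaU14}. It turns a polar code of length $N_0$ into a
code for all BMS channels of a given capacity. The new length is of order
$N_0^2\log(N_0)/\delta$, and the decoder works on $N_0^2\log N_0$ symbols at a
time. Even the ideal value $N_0=\delta^{-2}$ would give a length beyond
$\delta^{-5}$ and a delay beyond $\delta^{-4}$.

We ask how much of this price is necessary. In terms of delay, the answer is
almost none. One code of low complexity attains, on all channels at once, the
delay exponent that is optimal for a single known channel. This holds for
arbitrary classes, without symmetry. For the blocklength we obtain the
exponent $3$, not $2$.

Several ingredients come from earlier work. Shifting blocks against each
other is the idea behind \cite{HaU14,SaW16}. That a random kernel of size
$\ell$ leaves about $\sqrt\ell$ outputs unpolarized underlies
\cite{FHMV21,GRY22,WaD21}. The BSC serves as the worst case in \cite{Sas11},
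and we shape the input with Gallager's mapping \cite{Gal68}. What is new is a
recursion in which {\em all} unpolarized channels enter a single kernel. Their
individual qualities depend on the channel, but the sum of their entropies does
not, and this sum tells us which outputs of the kernel are good.

\section{Basic Constructions}
Logarithms are to base $2$, $h$ is the binary entropy function, and linear
algebra is over $\mathbb F_2$. A {\em source} is a pair $(X,Y)$ consisting of a
bit and an observation. Its {\em entropy} is $H(X\mid Y)$. Fix a channel $W$
with finite input alphabet $\cX$, and a map $f:\{0,1\}^m\to\cX$.

\begin{definition}[Network]
A network is a finite acyclic graph of nodes and directed {\em wires}. Every
wire leaves one node and enters at most one. A wire that enters no node is a
{\em terminal}. There are two kinds of nodes, and they attach a source to each
wire.

A {\em channel node} has no inputs and $m$ ordered outputs. Let $B$ be uniform
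on $\{0,1\}^m$ and let $Y\sim W(\cdot\mid f(B))$. Output $i$ carries the source
$(B_i,(Y,B_1^{i-1}))$.

A {\em kernel node} has an invertible $\ell\times\ell$ matrix $G$, and $\ell$
ordered inputs and outputs. Let $(X_j,Y_j)$, $1\le j\le\ell$, be {\em
independent} sources with the laws of the input wires, and let $U=GX$. Output
$i$ carries the source $(U_i,(Y_1^\ell,U_1^{i-1}))$.
\end{definition}

By the chain rule, a kernel node preserves the sum of the entropies. A network
with $M$ channel nodes has $mM$ terminals, and so
\begin{align}\label{equ:conservation}
\sum_{\text{terminals}}\text{entropy}=M\bigl(m-I(B;Y)\bigr).
\end{align}

We treat the inputs of a kernel as independent even when they have a common
ancestor. In an ordinary circuit this would be wrong. It becomes correct once
the wires are suitably delayed.

\begin{definition}[Unrolled Network]
Every terminal has {\em duration} $1$. The duration $T(v)$ of a node is the sum
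of the durations of its outputs. A wire that enters $v$ has duration $T(v)$.
Let $T$ be the largest duration.

For every wire $w$ and $\tau\in\mathbb Z$ there is a bit $(w,\tau)$, with
{\em interval} $[\tau,\tau+T(w))$. For every node $v$ and $\tau\in\mathbb Z$
there is an {\em instance} of $v$, with interval $[\tau,\tau+T(v))$. Its inputs
are the bits $(w,\tau)$ on the input wires of $v$. If $w_1,w_2,\dots$ are the
output wires of $v$, its $i$-th output is the bit
\begin{align*}
\bigl(w_i,\ \tau+T(w_1)+\dots+T(w_{i-1})\bigr).
\end{align*}
A kernel instance imposes $U=GX$ on its inputs $X$ and outputs $U$. A channel
instance with output bits $B$ is one use of $W$, with input $f(B)$.
\end{definition}

The intervals of the outputs of an instance partition its interval. Inverting
the kernels, we see that each bit is a function of the terminal bits inside its
interval. If the terminal bits are independent and uniform, then so are the
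output bits of the channel instances.

Define the {\em evidence} of a bit recursively. For output $i$ of a channel
instance, it consists of the received symbol and the outputs $1,\dots,i-1$.
For output $i$ of a kernel instance, it consists of the evidence of all inputs
and the outputs $1,\dots,i-1$.

\begin{lemma}[Tree Property]\label{lem:tree}
Let the terminal bits be independent and uniform. Then each bit, together with
its evidence, has the law of the source on its wire. The evidence of a terminal
bit at time $\tau$ consists of symbols received in channel instances whose
intervals contain $\tau$, and of functions of terminal bits at times before
$\tau$.
\end{lemma}
\begin{IEEEproof}
An instance whose interval contains $\tau$ has exactly one output whose
interval contains $\tau$. Starting from a channel instance and always following
this output gives its {\em $\tau$-path}. Intervals shrink along directed paths.
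Hence, if the interval of a bit contains $\tau$, the bit lies on the
$\tau$-path of every channel instance from which it descends.

Two inputs of a kernel instance have the same interval. If they descended from
a common channel instance, one $\tau$-path would enter the kernel instance
twice, contradicting acyclicity. So the inputs, with their evidence, depend on
disjoint sets of channel instances and are independent. The first claim follows
by induction. For the second, observe that the outputs which precede the one on
a $\tau$-path have intervals lying entirely before $\tau$.
\end{IEEEproof}

\begin{example}[Slow Polarization]
Let $m=1$. Take two channel nodes followed by a chain of $n$ Ar\i kan kernels,
where both outputs of each kernel enter the next one. The two terminals carry
the two channels of the slow polarization of \cite{SaW16}, and $T=2^n$.
\EEx
\end{example}

To turn a network into a code we need two notions. A {\em dithered} code is
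indexed by a string of bits known at both ends, and its error probability is
averaged over a uniform choice of this string. The second notion is delay.

\begin{definition}[Delay]
A code of rate $R$ has delay $D$ if, for every $t$, the first $t$ channel inputs
depend only on the first $R(t+D)$ message bits, and the first $R(t-D)$ message
bits are decided from the first $t$ channel outputs.
\end{definition}

Such a code can carry a stream of rate $R$ with an end-to-end latency of about
$2D$. Every code of length $N$ has delay $N$.

\begin{lemma}[Codes from Networks]\label{lem:code}
Consider a network with $M$ channel nodes and $k$ distinguished terminals, and
let $L\ge T$. There is a dithered code with $kL$ message bits, length
$M(L+T-1)$ and delay $MT$ which has the following property. On every channel
for which the $k$ terminals have entropy at most $\zeta$, SC decoding fails with
probability at most $kL\zeta$. A prefix of $n_p$ fixed symbols adds $n_p$ to the
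length and to the delay.
\end{lemma}
\begin{IEEEproof}
Set all terminal bits to dither bits. Add the message to the distinguished
terminals at times $0,\dots,L-1$, in order of time. Transmission is in slots of
$M$ channel uses. In slot $j$, $0\le j\le L+T-2$, we send the channel instances
that start at time $j-T+1$. They depend only on terminal bits at times up to $j$.

The decoder handles time $\tau$ at the end of slot $\tau+T-1$. It decides each
message bit of this time from its evidence, substituting its earlier decisions.
By Lemma~\ref{lem:tree} this evidence is available. If it is correct, the true
value gets a posterior of at most $1/2$ with probability at most $\zeta$, by
Markov's inequality for the negative log-posterior. A union bound over the
position of the first error gives $kL\zeta$.

Let $\Omega=n_p+M(T-1)$. The rate is $R=kL/(ML+\Omega)$, so that
$jM\le jk/R\le jM+\Omega$ for $0\le j\le L$. The message bits of time $j$ are not
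needed before channel use $jM$, and they are decided by channel use
$\Omega+(j+1)M$. The delay is therefore at most $\Omega+M$.
\end{IEEEproof}

The decoder computes the posterior of each output of an instance once, from the
posteriors of the inputs and the values of the earlier outputs. For kernels of
bounded size, encoding and decoding thus take a bounded number of real
operations per kernel instance. If $W$ is a BMS channel, $m=1$ and $f$ is the
identity, the probability of the error events above does not depend on the
terminal bits, by the symmetry argument of \cite{Ari09}. We can then set the
dither to zero, and the code is linear.

\section{Main Results}
\begin{theorem}[Universal Codes]\label{the:main}
Fix $\alpha\in(0,1]$ and a finite alphabet $\cX$. There is a $\gamma>0$ such that
the following holds for all sufficiently small $\delta$. For every distribution
$P$ on $\cX$ and every $I$ with $\delta<I\le H(P)$, there is a dithered code with
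these properties.
\begin{enumerate}
\item The rate is at least $I-\delta$, the delay is at most $\delta^{-2-\alpha}$,
and the length is at most $\delta^{-3-\alpha}$.
\item On every memoryless channel $W$ with $I_P(W)\ge I$, whatever its output
alphabet, the SC decoder for $W$ has block error probability at most
$2^{-\delta^{-\gamma}}$.
\item Encoding and decoding take $O(\log^2(1/\delta))$ operations per channel
use. The code is built deterministically from $P$, $I$ and $\delta$, in time
polynomial in $1/\delta$.
\end{enumerate}
If $P$ is uniform on $\{0,1\}$, then $O(\log(1/\delta))$ operations per channel
use suffice. In this case the linear code with zero dither has the stated error
probability on all BMS channels of capacity at least $I$.
\end{theorem}

\begin{theorem}[Unknown Channel]\label{the:unknown}
Fix in addition a finite output alphabet $\cY$. Then Theorem~\ref{the:main}
holds with a decoder that does not depend on $W$. Moreover, all but a fraction
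$2^{-\delta^{-\gamma}}$ of the dithers give a deterministic code whose average
error probability is at most $2^{-\delta^{-\gamma}}$ on all channels
$W:\cX\to\cY$ with $I_P(W)\ge I$ simultaneously.
\end{theorem}

Given a class $\cW$, take $I=C(\cW)$ and a maximizing $P$. The two theorems then
form a low-complexity version of the compound channel coding theorem. They are
proved in Sections~\ref{sec:network} and~\ref{sec:unknown}.

\begin{example}[BSC and BEC]
Take the BSC and the binary erasure channel (BEC) of capacity one-half. Under
SC decoding, no standard polar code serves both at a rate above approximately
$0.482$ \cite{HKU09}. Theorem~\ref{the:main} gives one linear code of rate
$\frac12-\delta$ and delay $\delta^{-2-\alpha}$ for these two channels and for
every other BMS channel of this capacity.
\EEx
\end{example}

Let us check that the exponent of the delay is the right one. The following
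bound is a finite-length form of an argument of Pinsker \cite{Pin67} and Sahai
\cite{Sah08}. It puts no restriction on complexity.

\begin{lemma}[Lower Bound on the Delay]\label{lem:converse}
Let $0<2\delta<I<1$. Suppose that a dithered code of rate $R\ge I-\delta$ and
delay $D$ has block error probability at most $p$ on the BEC of capacity $I$.
Then
\begin{align*}
D+1\ge\frac{I(1-I)}{8\delta^2}\,\ln\frac{\delta^4}{16p}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Reveal the dither and the first $i-1$ message bits. They determine the channel
inputs before time $i/R-D$, so the corresponding outputs are useless. Hence bit
$i$ can be estimated with error probability at most $p$ from the revealed data
and at most $2D+2$ outputs.

Use the same estimator on the BEC of capacity $I-2\delta$. The $\chi^2$-divergence
between the two erasure laws is $4\delta^2/(I(1-I))$. By the Cauchy--Schwarz
inequality, the error probability is now at most
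\begin{align*}
p'=\sqrt p\,\exp\Bigl(\frac{4(D+1)\delta^2}{I(1-I)}\Bigr).
\end{align*}
The chain rule, Fano's inequality and $h(x)\le2\sqrt x$ give
$I-2\delta\ge R(1-2\sqrt{p'})$. Thus $p'\ge\delta^2/4$, which is the claim.
\end{IEEEproof}

\section{A Universal Network}\label{sec:network}
In this section $b=2^\lambda$ is a sufficiently large power of two, depending
only on $\alpha$ and $|\cX|$. We set
\begin{align*}
K=b\lambda^4,\qquad\mu=b\lambda^3,\qquad\Lambda=b\lambda^9.
\end{align*}
The network is built in rounds. Each round multiplies the number of channel
nodes by $b$ and the duration by about $\Lambda$, and it leaves at most $K$ wires
about which we know nothing. Since $\Lambda=b^{1+o(1)}$, we will get $T\approx M$,
a gap of about $1/M$, and a delay of about $M^2$.

We need two kinds of kernels. The first takes $b$ copies of each of $K$ unknown
sources and has to leave fewer than $K$ outputs undecided. A first-moment bound
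and a union bound over the sources would leave about $K\lambda$. The next lemma
gives the stronger tail bound that we need.

\begin{lemma}[Sums over Random Subspaces]\label{lem:subspace}
Let $Q\ge0$ be a function on $\mathbb F_2^\ell$ with $Q(0)=1$ and with a
nonnegative Fourier transform. Suppose that $\sum_uQ(u)\le2^{\ell-v-x}$, and let
$V$ be a uniformly random subspace of dimension $v$. Then for every integer
$j\ge0$,
\begin{align*}
\Pr\Bigl\{\sum_{u\in V}Q(u)>2^j(1+\ell2^{-x/2})\Bigr\}\le(\ell2^{-x/2})^{j+1}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Build $V$ by adding one random vector at a time, chosen outside the current
span. At dimension $i<v$, the sum grows by the sum of $Q$ over a random
nontrivial coset. By Poisson summation and the positivity of the Fourier
transform, this at most doubles the sum. The conditional mean of the increment
is at most $2^{\ell-v-x}/(2^{\ell-i}-1)\le2^{-x}$.

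Call a step bad if the increment exceeds $2^{-x/2}$. Given the past, this has
probability at most $2^{-x/2}$. So there are more than $j$ bad steps with
probability at most $(\ell2^{-x/2})^{j+1}$. Otherwise the final sum is at most
$2^j(1+\ell2^{-x/2})$.
\end{IEEEproof}

\begin{lemma}[Core Kernel]\label{lem:core}
Let $1\le\kappa\le K$ and $\ell=b\kappa$. There is an invertible $\ell\times\ell$
matrix $G$ with the following property. Consider any $\ell$ independent sources,
arranged in $\kappa$ groups of $b$, with equal entropies inside each group. Let
$H$ be their total entropy, let $U=GX$, and for $0\le t\le\ell$ put
\begin{align*}
\Delta(t)=\min\{t,H\}-H(U_1^t\mid Y_1^\ell).
\end{align*}
Then $\Delta(t)\le11\lambda^2$ if $|t-H|\ge3\mu$, and $\Delta(t)\le b^{-48}$ if
$|t-H|\ge9K\lambda$.
\end{lemma}
\begin{IEEEproof}
Let $A$ consist of the first $t$ rows of $G$. We first reduce the claim to
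finitely many cases.

Let $Z_i\sim\mathrm{Ber}(p_i)$ be independent, where $p_i\le1/2$ and
$h(p_i)=H(X_i\mid Y_i)$. Mrs.\ Gerber's lemma \cite{WyZ73} states that
$H(X_i+V\mid Y_i)\ge H(Z_i+V)$ for any bit $V$ independent of the other
variables. It implies that
\begin{align*}
H(AX\mid Y_1^\ell)\ge H(AZ).
\end{align*}
Indeed, replace the sources one at a time. If column $i$ of $A$ is nonzero,
change basis so that it is the first unit vector, and apply the lemma
conditionally on the other coordinates of $AX$ and the other observations.

Thus $\Delta(t)\le t-H(AZ)$ for $t<H$, and $\Delta(t)\le H(Z\mid AZ)$ for $t>H$.
Both $H(AZ)$ and $H(Z\mid AZ)$ are nondecreasing in each $p_i$. Increasing $p_i$
adds independent noise, and the second quantity is the equivocation of the code
$\ker A$ over the channels BSC$(p_i)$. We may therefore round every $h(p_i)$ to
a multiple of $1/(bK)$, down if $t<H$ and up if $t>H$. This leaves at most
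$(bK+1)^K\le2^{3K\lambda}$ laws for $Z$. The rounded total entropy $H'$ satisfies
$|H'-H|\le1$.

Fix one of these laws. Let $\mathcal T$ be the set of $z$ with
$|-\log\Pr\{Z=z\}-H'|\le\mu$. The self-information of each $Z_i$ is a nonnegative
variable $\imath$ with $\E\,2^{\imath/2}\le\sqrt2$, and $\mu^2/\ell\ge\lambda^2$. By
Bernstein's inequality, $\eta=\Pr\{Z\notin\mathcal T\}\le2e^{-c\lambda^2}$ for an
absolute constant $c>0$. Let $\pi$ be the law of $Z$ given $Z\in\mathcal T$.
Choose $G$ uniformly among the invertible matrices. Then the row space of $A$
and $\ker A$ are each uniformly distributed. Let $x\ge\mu$.

Suppose that $t\le H'-\mu-1-x$. Take $Q(u)=(\E_\pi(-1)^{u\cdot Z})^2$. Its Fourier
transform is nonnegative, and
\begin{align*}
\sum_uQ(u)=2^\ell\sum_z\pi(z)^2\le2^{\ell-H'+\mu+1}\le2^{\ell-t-x}.
\end{align*}
Let $\Sigma$ be the sum of $Q$ over the row space of $A$. Under $\pi$, the
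collision probability of $AZ$ is $2^{-t}\Sigma$. Hence
$t-H(AZ)\le\log\Sigma+\eta\ell$.

Suppose that $t\ge H'+\mu+x$. Take $Q(u)=\sum_z\sqrt{\pi(z)\pi(z+u)}$. Its Fourier
transform is the square of that of $\sqrt\pi$, and
$\sum_uQ(u)\le|\mathcal T|\le2^{t-x}$. Let $\Sigma$ be the sum of $Q$ over $\ker A$.
Bounding the entropy by the R\'enyi entropy of order $1/2$ and using Jensen's
inequality, we get
\begin{align*}
H_\pi(Z\mid AZ)\le\log\sum_s\Bigl(\sum_{z:Az=s}\sqrt{\pi(z)}\Bigr)^2=\log\Sigma.
\end{align*}
Hence $H(Z\mid AZ)\le\log\Sigma+h(\eta)+\eta\ell$.

In both cases Lemma~\ref{lem:subspace} applies. It bounds the quantity of
interest by $j+b^{-48}$, except with probability $(\ell2^{-x/2})^{j+1}$. We use
the two choices $(x,j)=(\mu,10\lambda^2)$ and $(x,j)=(8K\lambda,0)$. As
$\mu\lambda^2=K\lambda$, each fails with probability at most $2^{-10K\lambda/3}$.
The union over all laws, all $t$ and both choices has probability at most
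$2b^3\,2^{-K\lambda/3}<1$. The margins $3\mu$ and $9K\lambda$ exceed the respective
values of $x+\mu+2$, so a matrix outside this union has the stated property.
\end{IEEEproof}

The second kernel improves sources that are already nearly polarized. If we
regard a source as {\em low}, its {\em defect} is its entropy. If we regard it
as {\em high}, its defect is one minus its entropy.

\begin{lemma}[Cleaning Kernel]\label{lem:clean}
For all $\ell,d\ge1$ there is a kernel of size $\ell$ for low sources, and one for
high sources, with the following property. At most $d\lceil\log(\ell+1)\rceil$
fixed outputs are called {\em weak}, and the others {\em strong}. If the inputs
have total defect at most $\Sigma\le d/4$, then the weak outputs have total defect
at most $\Sigma$, and the strong outputs have total defect at most
$4\ell(2\Sigma/d)^{d/2}$.
\end{lemma}
\begin{IEEEproof}
There is a binary linear code of length $\ell$ and redundancy
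$r\le d\lceil\log(\ell+1)\rceil$ with no nonzero word of weight at most $2d$. Take a
shortened BCH code \cite{MaS77}, or the zero code if $\ell$ is small. The total
defect is preserved by any kernel, so only the strong outputs need attention.
Put $\rho=2\Sigma/d\le1/2$.

For low sources, let the first $r$ rows of the kernel be a parity-check matrix.
These are the weak outputs. Hard decisions on the inputs make independent
errors, whose expected number is at most $\Sigma/2$. More than $d$ errors occur
with probability $p\le(\Sigma/2)^d/d!\le\rho^d$. Otherwise the weak outputs
determine $X$. By Fano's inequality, the strong outputs have total entropy at
most $h(p)+p\ell\le3\ell\rho^{d/2}$.

For high sources, let the first $\ell-r$ rows be a generator matrix. These are
the strong outputs. Put $\chi_i=\E\bigl(\E[(-1)^{X_i}\mid Y_i]\bigr)^2$. By Pinsker's
inequality, $\sum_i\chi_i\le2\Sigma$. Bound the entropy by the collision entropy
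and use Jensen's inequality. The total defect of the strong outputs is then at
most
\begin{align*}
\log\sum_{\text{codewords }c}\ \prod_{i:c_i=1}\chi_i
\le\log\Bigl(1+\sum_{w>2d}\frac{(2\Sigma)^w}{w!}\Bigr).
\end{align*}
Term $w$ of the last sum is at most $(e\rho/2)^w$, so the sum is at most
$2.2\rho^d$. The defect is therefore at most $4\rho^d$.
\end{IEEEproof}

We can now describe the network. Its parameters are a number of rounds $n$, an
integer $S\ge4$, and a target mutual information $J$. Put $M=b^n$ and
$\zeta_s=b^{-6\cdot2^s}$, and assume that
\begin{align}\label{equ:small}
mM\zeta_S\le1/2.
\end{align}
Read $B\in\{0,1\}^m$ as the integer $\sum_iB_i2^{i-1}$. We assume that each
$f^{-1}(x)$ is an interval of integers.

Every terminal gets an integer {\em label} $s$. It is regarded as low if $s>0$
and as high if $s<0$. We call it a {\em core} terminal if $s=0$, and {\em
finished} if $|s|\ge S$.

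\begin{definition}[The Networks $\cN_\nu$]
The network $\cN_0$ is a single channel node. Its output $i$ has label $-s$, where
$s\in\{1,\dots,S\}$ is largest such that $|\cX|2^{i-m}\le\zeta_s$. If there is no
such $s$, the label is $0$.

To obtain $\cN_{\nu+1}$, take $b$ copies of $\cN_\nu$. Let $N_-$ be the total
number of their terminals with a negative label, and put
\begin{align*}
\theta=b^{\nu+1}(m-J)-N_-.
\end{align*}
Extend the terminals of the copies as follows.
\begin{enumerate}
\item All core terminals, if there are any, enter one core kernel. The $b$
copies of a terminal form a group. Output $i$ gets label $0$ if
$|i-\theta|\le4\mu$, and label $3\,\mathrm{sgn}(i-\theta)$ if
$|i-\theta|>10K\lambda$. The remaining outputs with $i>\theta$ enter one cleaning
kernel for low sources, and those with $i<\theta$ enter one for high sources.
Both kernels have $d=44\lambda^2$. Their weak outputs get label $0$, and their
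strong outputs get label $3$ and $-3$, respectively.
\item For each $s$ with $0<|s|<S$, split the terminals of label $s$ into as few
sets of size at most $b^3$ as possible. Each set enters a cleaning kernel with
$d=24$. For a weak output the label moves one step towards zero. For a strong
output it moves three steps away from zero.
\item Finished terminals are left alone.
\end{enumerate}
\end{definition}

Neither the network nor the labels depend on $W$. All kernels have size at most
$b^3$, so they come from a finite list that depends only on $b$. Part 1) of the
next lemma shows that there are never too many core terminals for
Lemma~\ref{lem:core}.

\begin{lemma}[Properties of the Network]\label{lem:network}
The following hold for $0\le\nu\le n$.
\begin{enumerate}
\item The sum $\Phi_\nu$ of $b^{-|s|}$ over the unfinished terminals of $\cN_\nu$ is
at most $K$.
\item For every channel with $I(B;Y)=J$, each terminal of $\cN_\nu$ with label
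$s\ne0$ has defect at most $\zeta_{|s|}$.
\item Inside $\cN_n$, a terminal of a copy of $\cN_\nu$ with label $s$ has duration
at most $\Lambda^{n-\nu}b^{S+2-|s|}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The cleaning kernels of step 1) have size at most $10K\lambda<b^2$, and hence at
most $88\lambda^3$ weak outputs. Those of step 2) have at most $r=96\lambda$ weak
outputs.

1) For $0\le s<S$, at most $1+\log|\cX|+12\lambda2^s$ terminals of $\cN_0$ have
label $-s$. Hence $\Phi_0\le K$. Now assume that $\Phi_\nu\le K$. Step 1) creates at
most $8\mu+1+176\lambda^3\le9\mu$ core terminals, and at most $b^3$ terminals of
label $\pm3$. If $\cN_\nu$ has $u_s$ terminals of label $s$, then step 2) uses
$\lceil u_s/b^2\rceil$ kernels for this label. Therefore
\begin{align*}
\Phi_{\nu+1}&\le9\mu+1+\sum_{0<|s|<S}
\Bigl(r\bigl(\tfrac{u_s}{b^2}+1\bigr)b^{1-|s|}+u_sb^{-|s|-2}\Bigr)\\
&\le9K/\lambda+1+4r+(r/b+b^{-2})K\le K.
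\end{align*}

2) Given the other bits of $B$, the bit $B_i$ can influence $f(B)$ only if
$B_{i+1},\dots,B_m$ select a block of $2^i$ integers on which $f$ is not constant.
There are fewer than $|\cX|$ such blocks. Hence
\begin{align*}
1-H(B_i\mid Y,B_1^{i-1})\le I\bigl(B_i;f(B)\mid(B_j)_{j\ne i}\bigr)\le|\cX|2^{i-m},
\end{align*}
which is the claim for $\nu=0$.

Assume the claim for $\cN_\nu$. In the $b$ copies, the unfinished terminals with
nonzero label have total defect at most $bK\max_{s\ge1}b^s\zeta_s=Kb^{-10}\le1/2$.
By \eqref{equ:small}, the same bound $1/2$ holds for the finished terminals. It
follows from \eqref{equ:conservation} that the total entropy $H$ of the core
terminals satisfies
\begin{align*}
|H-\theta|\le1 .
\end{align*}
This is the reason why the labels can be chosen without knowing $W$.

For $t<H$, the quantity $\Delta(t)$ of Lemma~\ref{lem:core} is the total defect of
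the first $t$ outputs, regarded as high. For $t>H$, it is the total defect of the
last $\ell-t$ outputs, regarded as low. So the outputs with
$|i-\theta|>10K\lambda$ have defect at most $b^{-48}=\zeta_3$. On each side of
$\theta$, the outputs with $|i-\theta|>4\mu$ have total defect at most
$11\lambda^2=d/4$. By Lemma~\ref{lem:clean}, the strong outputs in step 1) have
defect at most $4b^22^{-22\lambda^2}\le\zeta_3$.

In step 2), write $\zeta=\zeta_{|s|}\le b^{-12}$. The inputs of a kernel have total
defect at most $b^3\zeta$. A weak output thus has defect at most
$b^3\zeta\le\sqrt\zeta=\zeta_{|s|-1}$. A strong output has defect at most
$4b^3(b^3\zeta)^{12}\le\zeta^8=\zeta_{|s|+3}$.

3) All labels satisfy $|s|\le S+2$. So the claim holds for wires that are
terminals of $\cN_n$, and in particular for finished ones. We proceed by backward
induction on $\nu$, and put $t=\Lambda^{n-\nu-1}b^{S+2}$. A kernel of step 2) has
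duration at most
\begin{align*}
tb^{-|s|}(rb+b^3b^{-3})\le\Lambda tb^{-|s|}.
\end{align*}
A cleaning kernel of step 1) has duration at most
$t(88\lambda^3+b^2b^{-3})\le89\lambda^3t$. The core kernel therefore has duration at
most
\begin{align*}
t\bigl(8\mu+1+b^3b^{-3}+20K\lambda\cdot89\lambda^3\bigr)\le\Lambda t.
\end{align*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{the:main}]
Put $\epsilon=\alpha/10$, and take $b$ so large that also
$\lambda^9\le b^\epsilon$.

We first choose $f$. Let $P'$ be a distribution whose probabilities are multiples
of $2^{-m}$ and whose total variation distance from $P$ is at most
$\eta=|\cX|2^{-m}$. Then $P$ and $P'$ share a mixture component $P_0$ of weight
$1-\eta$. For every channel,
\begin{align*}
I_{P'}(W)\ge(1-\eta)I_{P_0}(W)\ge I_P(W)-\eta\log|\cX|-h(\eta).
\end{align*}
Some $m=O(\log(1/\delta))$ makes this loss at most $\delta/4$. Let $f$ be a map that
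is constant on intervals, as above, and for which $f(B)\sim P'$. If $P$ is uniform
on $\{0,1\}$, take $m=1$ and the identity.

Put $J=I-\delta/2$ and $S=\lceil\epsilon n\rceil$. Let $n$ be smallest such that
$Kb^S/M\le\delta/4$. Then $1/\delta\le M=O(\delta^{-1/(1-\epsilon)})$. With
$u=\delta^{-\epsilon/(2\lambda)}$ we have
\begin{align*}
\zeta_S\le2^{-2^S}\le2^{-M^{\epsilon/\lambda}}\le2^{-u^2},
\end{align*}
so \eqref{equ:small} holds for small $\delta$.

We distinguish the $k$ terminals of $\cN_n$ with label at least $S$. A channel with
$I_{P'}(W)\ge J$ can be degraded by erasures to one with mutual information exactly
$J$, and degradation can only increase the entropy of a wire. By
Lemma~\ref{lem:network}, the $k$ terminals have entropy at most $\zeta_S$ on every
such channel. This includes all $W$ with $I_P(W)\ge I$.

To bound $k$, consider a channel with mutual information exactly $J$. By
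\eqref{equ:conservation} and \eqref{equ:small}, at most $M(m-J)+1$ terminals are
finished and high. At most $Kb^{S-1}$ terminals are unfinished. Hence
\begin{align*}
k/M\ge J-Kb^S/M\ge I-3\delta/4 .
\end{align*}
By part 3) of Lemma~\ref{lem:network}, $T\le m\Lambda^nb^{S+2}=O(mM^{1+2\epsilon})$.
For small $\delta$ it follows that
\begin{align}\label{equ:window}
MT\le n_0:=\lceil\delta^{-2-7\epsilon}\rceil .
\end{align}

Apply Lemma~\ref{lem:code} with $L=\lceil\delta^{-3-8\epsilon}/M\rceil$, allowing a
prefix of up to $|\cX|n_0$ symbols. The length is $ML(1+O(\delta^{1+\epsilon}))$.
So the rate is at least $I-\delta$, and the length is at most $\delta^{-3-\alpha}$.
The delay is at most $(|\cX|+1)n_0\le\delta^{-2-\alpha}$. The error probability is at
most $kL2^{-u^2}\le2^{-\delta^{-\gamma}}$, where $\gamma=\epsilon/(3\lambda)$.

Each round adds at most two layers of kernels, so there are $O(mnM)$ kernel nodes.
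At a channel instance, each posterior takes $O(|\cX|)$ operations, since it only
requires counting the points of an arithmetic progression in each interval
$f^{-1}(x)$. The cost per channel use is therefore $O(mn)$. Building the network
and its durations involves no computation with channels, and takes time polynomial
in $M$. The claim for BMS channels follows from the discussion after
Lemma~\ref{lem:code}.
\end{IEEEproof}

Remark: If an error probability equal to a fixed power of $\delta$ is enough, we
can take $S=\log n+O(1)$. Round $\nu+1$ adds $O(\min\{m,Kb^{S-\nu}\})$ kernels per
channel node, and these numbers sum to $O(mS)$. For BMS channels the cost then
drops to $O(\log\log(1/\delta))$ operations per bit.

\section{A Decoder That Does Not Know the Channel}\label{sec:unknown}
Estimating the channel from pilots would normally be expensive, since the
mismatch accumulates over the whole block. Here each decision uses at most $MT$
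received symbols, and a prefix of about the same length is sufficient.

\begin{IEEEproof}[Proof of Theorem~\ref{the:unknown}]
We keep the notation of the previous proof. Below, $C$ denotes constants that
depend only on $|\cX|$ and $|\cY|$. Let $W$ be any channel with
$I_{P'}(W)\ge I-\delta/3$.

In the prefix we send each input letter $n_0$ times. Let $n_{xy}$ be the number of
times that $x$ is received as $y$. The receiver runs the SC decoder for the channel
\begin{align*}
\hat W(y\mid x)=\frac{n_{xy}+u}{n_0+u|\cY|}.
\end{align*}
Write $w=W(y\mid x)$ and $\hat w=\hat W(y\mid x)$. By Bernstein's inequality, except
with probability $Ce^{-u}$, all pairs $(x,y)$ satisfy
$|n_{xy}-n_0w|\le\sqrt{2n_0wu}+u$. Condition on a prefix for which this holds. Then
$n_{xy}+u\ge\max\{u,n_0w/8\}$, and $|\hat w-w|\le C(\sqrt{wu/n_0}+u/n_0)$. So for
every $x$,
\begin{align}\label{equ:chi}
\sum_y\frac{(W(y\mid x)-\hat W(y\mid x))^2}{\hat W(y\mid x)}\le\frac{Cu}{n_0}.
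\end{align}
In particular, the rows of $W$ and $\hat W$ differ by $O(\delta^{1+3\epsilon})$ in
total variation. By the continuity of entropy, $I_{P'}(\hat W)\ge J$.

Consider the event that a given message bit is decided wrongly from correct
evidence. If the channel were $\hat W$, it would have probability at most
$\zeta_S$. By Lemma~\ref{lem:tree} and \eqref{equ:window}, the event involves at most
$n_0$ received symbols. By \eqref{equ:chi} and the Cauchy--Schwarz inequality, its
probability under $W$ is at most
\begin{align*}
\bigl(\zeta_S(1+Cu/n_0)^{n_0}\bigr)^{1/2}\le e^{Cu}2^{-u^2/2}.
\end{align*}
The block error probability, averaged over the dither, is thus at most
$Ce^{-u}+kLe^{Cu}2^{-u^2/2}\le e^{-u/2}$.

It remains to fix the dither. Let $N$ be the length of the code. For a channel $W$
with $I_P(W)\ge I$, let $W'(\cdot\mid x)$ be the distribution proportional to
$\lceil N|\cY|W(\cdot\mid x)\rceil$. Then $W\le(1+1/N)W'$ entrywise, and
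$I_{P'}(W')\ge I-\delta/3$. Only $N^C$ channels $W'$ arise in this way. By Markov's
inequality, all but a fraction $N^Ce^{-u/4}$ of the dithers give an average error
probability of at most $e^{-u/4}$ on all of them. The decoder does not depend on
the channel, so the error probability on $W$ is at most $(1+1/N)^N\le e$ times that
on $W'$. Both resulting bounds are below $2^{-\delta^{-\gamma}}$ for small $\delta$.
\end{IEEEproof}

\section{Conclusion and Open Problems}
We showed that the compound capacity of every class of memoryless channels with a
finite input alphabet can be approached under SC decoding, at polylogarithmic cost
per symbol and with a delay of $\delta^{-2-\alpha}$. By Lemma~\ref{lem:converse},
knowing the channel would not improve the exponent. Larger kernels therefore do
remove the loss found in \cite{HKU09}, once they are combined with delays.

Our blocklength exceeds the delay by a factor of about $1/\delta$, which pays for
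starting and ending the stream. We do not know whether a universal code with a
polynomial-time decoder can have length $\delta^{-2-\alpha}$.

The result is asymptotic. The kernels are of constant size, but the constant is far
too large for practical use. It would be interesting to know what the same
recursion achieves with small kernels. Finally, for asymmetric channels we choose
the dither at random, and an explicit choice remains to be found.

\begin{thebibliography}{99}
\bibitem{Ari09} E.~Ar\i kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{GuX15} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and
polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{HAU14} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling
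for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{KSU10} S.~B. Korada, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Polar codes:
Characterization of exponent, bounds, and constructions,'' \emph{IEEE Trans. Inf.
Theory}, vol.~56, 2010.
\bibitem{PfU19} H.~D. Pfister and R.~Urbanke, ``Near-optimal finite-length scaling
for polar codes over large alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol.~65,
2019.
\bibitem{FHMV21} A.~Fazeli, H.~Hassani, M.~Mondelli, and A.~Vardy, ``Binary linear
codes with optimal scaling: Polar codes with large kernels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~67, 2021.
\bibitem{GRY22} V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar\i kan meets Shannon:
Polar codes with near-optimal convergence to channel capacity,'' \emph{IEEE Trans.
Inf. Theory}, vol.~68, 2022.
\bibitem{WaD21} H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes'
durability,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
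\bibitem{BBT59} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacity of a
class of channels,'' \emph{Ann. Math. Statist.}, vol.~30, 1959.
\bibitem{HKU09} S.~H. Hassani, S.~B. Korada, and R.~Urbanke, ``The compound capacity
of polar codes,'' arXiv:0907.3291, 2009.
\bibitem{Sas11} E.~\c{S}a\c{s}o\u{g}lu, ``Polar coding theorems for discrete
systems,'' Ph.D. dissertation, EPFL, 2011.
\bibitem{KRU13} S.~Kudekar, T.~Richardson, and R.~Urbanke, ``Spatially coupled
ensembles universally achieve capacity under belief propagation,'' \emph{IEEE
Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{SaW16} E.~\c{S}a\c{s}o\u{g}lu and L.~Wang, ``Universal polarization,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{ShT18} B.~Shuval and I.~Tal, ``Universal polarization for processes with
memory,'' arXiv preprint, 2018.
\bibitem{HaU14} S.~H. Hassani and R.~Urbanke, ``Universal polar codes,''
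arXiv:1307.7223, 2013.
\bibitem{Gal68} R.~G. Gallager, \emph{Information Theory and Reliable
Communication}. Wiley, 1968.
\bibitem{Pin67} M.~S. Pinsker, ``Bounds on the probability and of the number of
correctable errors for nonblock codes,'' \emph{Probl. Peredachi Inf.}, vol.~3,
1967.
\bibitem{Sah08} A.~Sahai, ``Why do block length and delay behave differently if
feedback is present?'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{WyZ73} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary
sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{MaS77} F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of
Error-Correcting Codes}. North-Holland, 1977.
\end{thebibliography}
\end{document}
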